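\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amsfonts,amsthm}
\usepackage[round]{natbib}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\dgm}{\hat{d}_{gm,c}}

\title{An Elementary Proof of the Tail Bounds for Dimension Reduction in $l_1$ Using Cauchy Random Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em Cauchy random projections} compress $n$ points in $\mathbb{R}^D$ to $k$ coordinates each. Li, Hastie, and Church showed that a bias-corrected geometric mean then recovers all pairwise $l_1$ distances within a factor $1\pm\epsilon$, with probability at least $1-\delta$, once $k\geq 8(1+\epsilon)\epsilon^{-2}(2\log n-\log\delta)$. Their proof of this analog of the Johnson-Lindenstrauss (JL) lemma takes the Cauchy fractional moments from integral tables, treats the two tails separately, and checks two transcendental inequalities by plotting them.

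We give a short proof for the same estimator, with the same constant and a weaker restriction on $k$ in the left tail. It uses the symmetry $y\mapsto 1/y$ of the Cauchy distribution, the integral of a power function, and one application of Markov's inequality. The constant $8$ comes down to $\pi>72/23$.
\end{abstract}

\section{Introduction}

This paper concerns the performance guarantee for {\em Cauchy random projections}, the method introduced by \citet{Indyk} for dimension reduction in $l_1$. A data matrix $\mathbf{A}\in\mathbb{R}^{n\times D}$ is replaced by $\mathbf{B}=\mathbf{AR}\in\mathbb{R}^{n\times k}$, where $\mathbf{R}$ has i.i.d.\ standard Cauchy entries. No general low-distortion embedding into low-dimensional $l_1$ exists \citep{BC}, so the distances are read from $\mathbf{B}$ by a nonlinear estimator.

\citet{Indyk} used the sample median. \citet{LHC06} proposed the {\em bias-corrected geometric mean}, which is unbiased and more accurate at small $k$. Their main theorem (Lemmas 4 and 5 of that paper) consists of explicit tail bounds for this estimator and the resulting analog of the JL lemma \citep{JL}.

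Their proof applies Markov's inequality with the exact moment $\E|z|^t=1/\cos(\pi t/2)$ of a standard Cauchy variable $z$. For each tail, it finds the optimal order of the moment and replaces it by a Taylor approximation. This leaves two inequalities in $\epsilon$, involving logarithms of cosines, which are verified graphically (their Appendix D and Figure 7).

We keep Markov's inequality and the final union bound. Three observations replace the rest.
\begin{itemize}
\item {\em The exact moment is not needed.}\\
After folding the moment integral onto $(0,1)$, we can discard the denominator of the Cauchy density. This gives $\E|z|^t\leq 1+\frac{4}{\pi}\frac{t^2}{1-t^2}$ in one line.
\item {\em This bound already has the shape of the theorem.}\\
If $1+\epsilon=\frac{1+t}{1-t}$, then $\frac{t^2}{1-t^2}=\frac{\epsilon^2}{4(1+\epsilon)}$, exactly twice the desired exponent. We end by comparing two numbers instead of two functions.
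\item {\em The left tail needs no second moment calculation.}\\
Either the bias correction fits into the gap between $1-\epsilon$ and $1/(1+\epsilon)$, or the claimed bound exceeds $1/2$. Symmetry settles both cases.
\end{itemize}

We briefly review related work. \citet{LHC07} is the journal version of the original paper, and \citet{MS} applied the published tail bound to distances between densities. \citet{Li} extended the estimator to $l_\alpha$, $0<\alpha\leq2$, again starting from exact moments. \citet{AOO} evaluated the Cauchy moments by contour integration and obtained asymptotic confidence regions from geometric means. \citet{Casey} estimated a moment generating function directly from the Cauchy tails, as we do, but for a different statistic and with larger constants. The inversion symmetry itself is classical: it says that $\log|z|$, a hyperbolic secant variable, is symmetric. We know of no earlier proof of the bounds of \citet{LHC06} that avoids the exact moments.

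Section \ref{sec_review} fixes the notation and Section \ref{sec_results} summarizes the results. Section \ref{sec_gm} states the lemmas, whose proofs are in the appendices, and Section \ref{sec_conclusion} concludes.

\section{Introduction to Cauchy Random Projections}\label{sec_review}

The Cauchy distribution $C(0,d)$ has density $\frac{d}{\pi(y^2+d^2)}$ and characteristic function $e^{-d|t|}$. Let $u_1,u_2$ be two rows of $\mathbf{A}$, at $l_1$ distance $d$. The corresponding rows of $\mathbf{B}$ differ by
\begin{align*}
x_j=\sum_{i=1}^D r_{ij}(u_{1,i}-u_{2,i}),\qquad j=1,\dots,k.
\end{align*}
Multiplying characteristic functions shows that the $x_j$ are i.i.d.\ $C(0,d)$. For $k\geq2$, the bias-corrected geometric mean estimator is
\begin{align*}
\dgm=c_k\prod_{j=1}^k|x_j|^{1/k},\qquad c_k=\cos^k\left(\frac{\pi}{2k}\right).
\end{align*}
It is exact when $d=0$, so we assume $d>0$ and write
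\begin{align*}
\dgm=c_k\,G\,d,\qquad G=\prod_{j=1}^k|z_j|^{1/k},\qquad z_j=x_j/d\sim C(0,1).
\end{align*}

We will use two simple facts.
\begin{itemize}
\item The law $\frac{2}{\pi}\frac{dy}{1+y^2}$ of $|z_j|$ on $(0,\infty)$ is unchanged by the substitution $y\mapsto1/y$. Hence
\begin{align}\label{eqn_sym}
G\text{ and }1/G\text{ have the same continuous distribution.}
\end{align}
\item By $\cos\theta\geq1-\theta^2/2$ and Bernoulli's inequality,
\begin{align}\label{eqn_ck}
1-\frac{\pi^2}{8k}\leq c_k\leq1.
\end{align}
\end{itemize}

\section{Main Results}\label{sec_results}

We prove the following properties of $\dgm$, for $0<\epsilon\leq1$.
\begin{itemize}
\item Each of the events $\dgm\geq(1+\epsilon)d$ and $\dgm\leq(1-\epsilon)d$ has probability at most $\exp\left(-k\frac{\epsilon^2}{8(1+\epsilon)}\right)$. For the second we assume $k\geq\frac{\pi^2}{8\epsilon}$, whereas \citet{LHC06} assume $k\geq\frac{\pi^2}{1.5\epsilon}$ (Lemma \ref{lem_tail}).
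\item The analog of the JL lemma holds with the original sample size (Lemma \ref{lem_JL}).
\end{itemize}

Lemma 4 of \citet{LHC06} also records the optimized Markov bounds, in trigonometric form. Our proof does not pass through them. So that the whole statement is covered, we derive them separately in Lemma \ref{lem_exact}.

\section{The Geometric Mean Estimators}\label{sec_gm}

We begin with the uncorrected geometric mean. Lemma \ref{lem_G}, proved in Appendix \ref{app_G}, is the only concentration estimate we need.

\begin{lemma}\label{lem_G}
For $0\leq\epsilon\leq1$,
\begin{align*}
\Prob\left(G\leq\frac{1}{1+\epsilon}\right)=\Prob\left(G\geq1+\epsilon\right)\leq\exp\left(-k\frac{\epsilon^2}{8(1+\epsilon)}\right).
\end{align*}
\end{lemma}

The bias correction costs nothing in the exponent, as we show in Appendix \ref{app_tail}.

\begin{lemma}\label{lem_tail}
For $k\geq2$ and $0<\epsilon\leq1$,
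\begin{align}
&\Prob\left(\dgm\geq(1+\epsilon)d\right)\leq\exp\left(-k\frac{\epsilon^2}{8(1+\epsilon)}\right),\label{eqn_right}\\
&\Prob\left(\dgm\leq(1-\epsilon)d\right)\leq\exp\left(-k\frac{\epsilon^2}{8(1+\epsilon)}\right),\qquad k\geq\frac{\pi^2}{8\epsilon}.\label{eqn_left}
\end{align}
\end{lemma}

The usual union bound (Appendix \ref{app_JL}) now gives the JL lemma for $l_1$.

\begin{lemma}\label{lem_JL}
Let $n\geq2$, $0<\epsilon\leq1$, $0<\delta<1$, and
\begin{align*}
k\geq\frac{8\left(2\log n-\log\delta\right)}{\epsilon^2/(1+\epsilon)}.
\end{align*}
With probability at least $1-\delta$, the inequality $|\dgm-d|\leq\epsilon d$ holds simultaneously for all pairs of rows of $\mathbf{A}$.
\end{lemma}

\noindent\textbf{Remarks on Lemmas \ref{lem_G}--\ref{lem_JL}}:
(1) Discarding the denominator of the density loses very little. Our bound on $\E|z|^t-1$ has leading coefficient $4/\pi\approx1.27$, and the true coefficient is $\pi^2/8\approx1.23$.
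(2) \citet{MS} quote the published result in the form $\Prob(|G-1|>\epsilon)\leq2\exp(-k\epsilon^2/8)$ for $\epsilon\leq1/2$. This follows from the same argument by taking $t=0.3\epsilon$ in (\ref{eqn_markov}) below. Indeed, $t\log(1+\epsilon)\geq0.6\log(1.5)\,\epsilon^2\geq0.243\,\epsilon^2$ by concavity, while $\frac{4}{\pi}\frac{t^2}{1-t^2}\leq\frac{144}{391\pi}\epsilon^2\leq0.118\,\epsilon^2$. The left tail is covered by (\ref{eqn_sym}) and $1-\epsilon\leq1/(1+\epsilon)$.

\medskip
Finally, we turn to the trigonometric bounds. The exact moment appears in their statement, so here we do evaluate it. The proof in Appendix \ref{app_exact} combines a classical residue calculation \citep[see][]{AOO} with the Markov argument of \citet{LHC06}, and we claim no novelty for it. The numbers $t_1^*,t_2^*$ are those of the original paper.

\begin{lemma}\label{lem_exact}
Let $k\geq2$, $a_1=(1+\epsilon)/c_k$, $a_2=c_k/(1-\epsilon)$, and $t_m^*=\frac{2k}{\pi}\tan^{-1}\left(\frac{2}{\pi}\log a_m\right)$ for $m=1,2$. Then $\E(\dgm)=d$, and
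\begin{align*}
&\Prob\left(\dgm\geq(1+\epsilon)d\right)\leq a_1^{-t_1^*}\cos^{-k}\left(\frac{\pi t_1^*}{2k}\right),\qquad\epsilon\geq0,\\
&\Prob\left(\dgm\leq(1-\epsilon)d\right)\leq a_2^{-t_2^*}\cos^{-k}\left(\frac{\pi t_2^*}{2k}\right),\qquad0<\epsilon<1,\quad k\geq\frac{\pi^2}{8\epsilon}.
\end{align*}
At $\epsilon=1$ the last probability is zero.
\end{lemma}

\section{Conclusion}\label{sec_conclusion}

The exponential tail bounds for the geometric mean estimator, and the JL lemma for $l_1$ that they imply, need only elementary calculus. The symmetry $y\mapsto1/y$ does most of the work. It reduces the moment estimate to the integral of a power function, and it reduces the left tail to the right one.

\appendix

\section{Proof of Lemma \ref{lem_G}}\label{app_G}

The two probabilities are equal by (\ref{eqn_sym}). Let $z\sim C(0,1)$ and $0\leq t<1$. Fold $(1,\infty)$ onto $(0,1)$ by $y\mapsto1/y$. Since $y^t+y^{-t}\geq2$, we may then drop the denominator:
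\begin{align*}
\E|z|^t-1=\frac{2}{\pi}\int_0^1\frac{y^t+y^{-t}-2}{1+y^2}\,dy
\leq\frac{2}{\pi}\left(\frac{1}{1+t}+\frac{1}{1-t}-2\right)=\frac{4}{\pi}\,q,\qquad q=\frac{t^2}{1-t^2}.
\end{align*}
Markov's inequality for $G^{kt}=\prod_j|z_j|^t$, together with $1+v\leq e^v$, gives
\begin{align}\label{eqn_markov}
\Prob(G\geq1+\epsilon)\leq\left(\frac{\E|z|^t}{(1+\epsilon)^t}\right)^k\leq\exp\left(-k\left(t\log(1+\epsilon)-\frac{4}{\pi}\,q\right)\right).
\end{align}
Take $t=\frac{\epsilon}{2+\epsilon}\leq\frac13$. Then $q=\frac{\epsilon^2}{4(1+\epsilon)}$ and $\log(1+\epsilon)=\log\frac{1+t}{1-t}=\int_0^t\frac{2\,ds}{1-s^2}\geq2t$. As $2t^2=2(1-t^2)q\geq\frac{16}{9}q$, we obtain
\begin{align*}
t\log(1+\epsilon)-\frac{4}{\pi}\,q\geq\left(\frac{16}{9}-\frac{4}{\pi}\right)q\geq\frac{q}{2}=\frac{\epsilon^2}{8(1+\epsilon)},
\end{align*}
where the second inequality holds because $\pi>3.14>72/23$. \qed

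\section{Proof of Lemma \ref{lem_tail}}\label{app_tail}

Since $c_k\leq1$, Lemma \ref{lem_G} gives (\ref{eqn_right}). The event in (\ref{eqn_left}) is $c_kG\leq1-\epsilon$. It has probability zero if $\epsilon=1$, so let $\epsilon<1$.

If $k\epsilon^2\geq\pi^2/8$, then $c_k\geq1-\epsilon^2$ by (\ref{eqn_ck}). The event forces $G\leq1/(1+\epsilon)$, and Lemma \ref{lem_G} applies.

If $k\epsilon^2<\pi^2/8$, the right side of (\ref{eqn_left}) exceeds $1-\pi^2/64>1/2$. The hypothesis $k\geq\pi^2/(8\epsilon)$ and (\ref{eqn_ck}) give $c_k\geq1-\epsilon$. The event therefore forces $G\leq1$, which has probability $1/2$ by (\ref{eqn_sym}). \qed

\section{Proof of Lemma \ref{lem_JL}}\label{app_JL}

We have $k\geq k\epsilon\geq16\log2$, so both bounds of Lemma \ref{lem_tail} apply. Each pair fails with probability at most $2\delta/n^2$, and there are fewer than $n^2/2$ pairs. \qed

\section{Proof of Lemma \ref{lem_exact}}\label{app_exact}

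For $0\leq s<1$, integrate $\frac{(-iw)^s}{\pi(1+w^2)}$, with the principal branch, around the upper half of the annulus $r<|w|<R$, where $r<1<R$. The only pole inside is $w=i$, with residue $\frac{1}{2\pi i}$. The arcs contribute $O(r^{1+s})+O(R^{s-1})$, which vanishes as $r\to0$ and $R\to\infty$. For real $w$, the real part of $(-iw)^s$ is $|w|^s\cos(\pi s/2)$. Hence $\cos(\pi s/2)\,\E|z|^s=1$, and
\begin{align*}
\E\left(G^t\right)=\cos^{-k}\left(\frac{\pi t}{2k}\right),\qquad0\leq t<k.
\end{align*}
The case $t=1$ is unbiasedness. By (\ref{eqn_sym}), the two tail probabilities equal $\Prob(G\geq a_1)$ and $\Prob(G\geq a_2)$. Under the respective hypotheses, (\ref{eqn_ck}) gives $a_m\geq1$, so $0\leq t_m^*<k$. Markov's inequality $\Prob(G\geq a_m)\leq a_m^{-t}\,\E(G^t)$ at $t=t_m^*$ gives both bounds. \qed

\end{document}
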